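\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{titlepage}
\begin{center}
\Large{\bf Can a black hole merger create a secondary black hole?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4cm}
\begin{abstract}
\noindent
It has been suggested that a merger of total mass $M$ could create a secondary black hole of mass $m\ll M$.
We quantify this possibility by treating the secondary as a quantum of a heavy free scalar field.
We prove an explicit bound on the total number of quanta created by a time-dependent geometry, with no symmetry or weak-field assumption.
For any smooth merger, the yield falls faster than every power of $mM/M_P^2$.
We also obtain in closed form the WKB exponent for the ejection of a secondary by the Kerr remnant.
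Spin lowers it from $8\pi\,mM/M_P^2$, but never below $(2\pi/\sqrt3)\,mM/M_P^2$.
In this description, astrophysical mergers are not a source of quantum black holes.
\end{abstract}
\end{titlepage}

\section{Introduction}

Gravitational wave astronomy has made the outcome of a black hole collision a matter of observation~\cite{GW150914}.
The signals agree with the formation of a single Kerr black hole, and they are now precise enough to test Hawking's area law~\cite{area,GW250114}.
However, the masses are only known to within a sizeable fraction of a solar mass at best, and the area law need not hold once quantum fields are included.
A very light object could therefore be produced without leaving a trace in the waveform.

Calmet and Casadio~\cite{CC} argued on these grounds that a merger might create a secondary black hole, possibly as light as the Planck mass $M_P$, whose decay would give a flash of energetic particles.
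They did not compute how often this happens.
The gamma rays from heavier secondaries, called morsels, were later studied under the assumption that up to a solar mass of them is ejected~\cite{morsels}.
A recent analysis based on entropy and kinematics leaves open the escape of a fragment from a nearly extremal Kerr black hole, but does not specify the dynamics~\cite{pants}.
Particle creation by a binary has been computed for a massless field, at leading order in the metric perturbation and during the inspiral only~\cite{Rahvar}.

How likely is it, then, that a secondary is created?
We will answer this question for a black hole much smaller than the curvature radius around it, which we describe as a particle of a free scalar field of mass $m$.\footnote{This is our physical assumption. Internal states are counted as independent species, while interactions, including the decay width, are neglected. We set $G=c=\hbar=1$, so that $M_P=1$.}
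The merger itself has no symmetry, no small perturbation and no known metric in closed form.
We shall therefore prove a bound, Eq.~\eqref{main}, which holds for arbitrary geometries.
The remnant is instead known exactly, and for it we shall find the exponent of the emission rate at every spin, Eq.~\eqref{gamma}.

\section{Merging and particle creation}

Every globally hyperbolic space-time, and in particular the development of the initial data of a binary, has a smooth foliation in which~\cite{BS}
\begin{equation}
ds^2=-\alpha^2\,dt^2+h_{ij}\,dx^i dx^j\ ,\qquad \alpha>0\ .
\end{equation}
The slices may cross ergoregions and horizons, and any number of apparent horizons may form on them.
We take $0\le t\le T$ and enclose the system in a large compact box $B$, on whose wall the field vanishes.
The Hamiltonian of a real, minimally coupled field is
\begin{equation}
H=\frac12\int_B d^3x\;D\phi^T\,C\,D\phi\ ,\qquad
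C=\sqrt h\,\diag\left(\alpha^{-1},\,\alpha\,h^{ij},\,\alpha\right)\ ,
\end{equation}
where $D\phi=(\partial_t\phi,\partial_i\phi,m\phi)$ and $C$ is a positive $5\times5$ matrix.

Besides $T$, we need three numbers.
The first is the redshifted mass $\mu=m\,\alpha_0$, where $\alpha_0$ is the minimum of the lapse.
The second is a volume $V$ such that, at all times,
\begin{equation}
p_i\ge (i/V)^{1/3}\ ,
\label{V}
\end{equation}
where $p_1\le p_2\le\dots$ are the eigenfrequencies of a massless field in the geometry frozen at that time.
A finite $V$ exists by Weyl's law.
The third is a time scale $L$.
We choose an integer $n\ge2$ and require that, at every point,
\begin{equation}
\pm\,\partial_t^{\,j}C\le \frac{j!}{L^j}\,C\ ,\qquad j=1,\dots,n+1\ .
\label{L}
\end{equation}
Every smooth metric satisfies this condition for some $L>0$.
The total change of the metric is allowed to be large.

Our main result is that, in any state, the mean number $N$ of particles obeys
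\begin{equation}
\left|\arsinh\sqrt{N(T)}-\arsinh\sqrt{N(0)}\right|
\le\eta\equiv
4\,n!\;\frac TL\,\sqrt{\mu^3V}\left(\frac{8}{\mu L}\right)^{n} .
\label{main}
\end{equation}
Here $N$ is summed over all modes, whether they are bound, escaping or behind a horizon.
If there are no particles initially, the probability of finding one at time $T$ is thus at most $\sinh^2\eta$.
The definition of $N$, given below, involves only $C$ and its first $n$ time derivatives on the slice, and it is the usual one whenever these derivatives vanish.\footnote{One can always continue the metric so that it is static in the past and in the future, as in Ref.~\cite{FNW}. Applied to the longer interval, Eq.~\eqref{main} then bounds the ordinary number of ``out'' particles in the ``in'' vacuum.}

The adiabatic invariance of particle number goes back to Parker's work on homogeneous universes~\cite{Parker}.
Without symmetry, it is known that a compactly supported curvature creates finitely many particles~\cite{Wald} and that adiabatic vacua exist~\cite{JS}.
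There are also exponential adiabatic theorems in quantum mechanics~\cite{Nenciu}, and explicit bounds on the Bogoliubov coefficient of a single mode~\cite{Visser}.
To our knowledge, an explicit non-perturbative bound on the sum over all modes in a general geometry is new.
We borrow from G\'erard and Wrochna~\cite{GW} the idea of defining a vacuum by an elliptic problem in imaginary time near a slice.
We replace analytic continuation with a truncated Taylor series, as in the standard technique of almost analytic extensions, and use Agmon's exponential weights~\cite{Agmon} to compare the vacua of neighbouring slices.

To regulate the theory, we expand $\phi$ on an arbitrary finite set of real, linearly independent functions on $B$ which vanish on the wall.
Then $H=\frac12\pi^TG^{-1}\pi+\frac12\phi^TU\phi$, where the positive matrix $G(t)$ comes from $C_{00}$ and the positive matrix $U(t)$ from the other entries of $C$.
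None of our estimates depends on this set, so that Eq.~\eqref{main} is uniform in the ultraviolet cut-off.
By the min-max principle, the frequencies defined by $Ue_i=\omega_i^2Ge_i$ satisfy
\begin{equation}
\omega_i^2\ge\mu^2+p_i^2\ .
\label{omega}
\end{equation}

We first define the particles.
At fixed $t$, we extend $C$ to imaginary times $s\ge0$ by
\begin{equation}
{\cal C}(t,s)=\sum_{j=0}^n\frac{(i\sigma)^j}{j!}\,\partial_t^{\,j}C(t)\ ,\qquad \sigma=\min(s,L/4)\ .
\end{equation}
Summing the even and the odd terms separately with Eq.~\eqref{L} gives
\begin{equation}
\tfrac{14}{15}\,C\le{\rm Re}\,{\cal C}\le\tfrac{16}{15}\,C\ ,\qquad
\pm\,{\rm Im}\,{\cal C}\le\tfrac4{15}\,C\ .
\label{pos}
\end{equation}
The extension violates the Cauchy--Riemann equation by at most
\begin{equation}
\left\|C^{-1/2}\left[(\partial_t+i\partial_s)\,{\cal C}\right]C^{-1/2}\right\|
\le\delta(s)\equiv\frac2L\left(\frac{4s}{L}\right)^n .
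\label{CR}
\end{equation}
In fact, for $s<L/4$ the bracket equals $(is)^n\partial_t^{\,n+1}C/n!$ and the norm is at most $(n+1)s^n/L^{n+1}$.
For $s>L/4$ the bracket equals $\partial_t{\cal C}$ and the norm is at most $\sum_j(j+1)4^{-j}/L\le16/(9L)$.

For functions of $s$ and $x$ we write $Du=(u',\partial_iu,mu)$, where $u'=\partial_su$, and
$\|Du\|^2=\int Du^\dagger C\,Du$.
Integrals without limits run over $s>0$ and $B$.
Let ${\cal G}$ and ${\cal U}$ be the complex symmetric matrices obtained from $G$ and $U$ by replacing $C$ with ${\cal C}$.
By Eq.~\eqref{pos} and the Lax--Milgram lemma, the equation $({\cal G}u')'={\cal U}u$ has a unique solution $u_f$ with $u_f(0)=f$ and $\|Du_f\|<\infty$.
It decays exponentially, because the coefficients are constant for $s>L/4$.
We define a matrix $Z(t)$ by $Zf=-G\,u_f'(0)$.
An integration by parts yields
\begin{equation}
w(0)^T Zf=\int Dw^T\,{\cal C}\,Du_f
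\label{Z}
\end{equation}
for every $w$ with $\|Dw\|<\infty$.
The choice $w=u_g$ shows that $Z$ is symmetric, and the choice $w=\overline{u_f}$ shows that $Y={\rm Re}\,Z$ is positive.
Hence the components of
\begin{equation}
b=(2Y)^{-1/2}\,(Z\phi+i\pi)
\end{equation}
are canonical annihilation operators, and we set $N=\sum_i\langle b_i^\dagger b_i\rangle$.
In a static geometry $u_{e_i}=e^{-\omega_is}e_i$, and the $b_i$ annihilate the ground state.

We next determine how $N$ evolves.
Since $\partial_tu_f$ vanishes at $s=0$, Eq.~\eqref{Z} implies
$f^T\dot Zf=\int Du_f^T\,\partial_t{\cal C}\,Du_f$.
The equation for $u=u_f$ also gives
\begin{equation}
\frac{d}{ds}\left(u^T{\cal U}u-u'^{\,T}{\cal G}u'\right)=\int_Bd^3x\;Du^T\,\partial_s{\cal C}\,Du\ .
\end{equation}
The expression in parentheses vanishes at infinity and equals $f^T(U-ZG^{-1}Z)f$ at $s=0$.
Therefore the symmetric matrix $X=\dot Z+i\,(ZG^{-1}Z-U)$ is given by
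\begin{equation}
g^TXf=\int Du_g^T\left[(\partial_t+i\partial_s)\,{\cal C}\right]Du_f\ .
\label{X}
\end{equation}
The Heisenberg equations $\dot\phi=G^{-1}\pi$ and $\dot\pi=-U\phi$ imply
\begin{equation}
\frac{d}{dt}(Z\phi+i\pi)=-i\,ZG^{-1}(Z\phi+i\pi)+X\phi\ .
\end{equation}
Using $\phi=(2Y)^{-1/2}(b+b^\dagger)$, we can write this as
\begin{equation}
\dot b_i=\sum_j\left(O_{ij}\,b_j+S_{ij}\,b_j^\dagger\right)\ ,\qquad S=\tfrac12\,Y^{-1/2}XY^{-1/2}\ .
\end{equation}
The matrix $O$ is anti-Hermitian, because $[b_i,b_j^\dagger]=\delta_{ij}$ at all times, and it drops out of $\dot N$.
For any unit vector $\xi$, the Cauchy--Schwarz inequality gives
$|\langle(\xi\cdot b)\,b_i\rangle|^2\le(1+N)\langle b_i^\dagger b_i\rangle$.
Maximising over $\xi$ and summing over $i$, we get $\sum_{ij}|\langle b_jb_i\rangle|^2\le N(1+N)$.
It follows that
\begin{equation}
|\dot N|\le2\,\|S\|_2\,\sqrt{N(1+N)}\ ,
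\label{Ndot}
\end{equation}
where $\|S\|_2^2={\rm Tr}\,S^\dagger S$.

The violation~\eqref{CR} is small near $s=0$, so it remains to show that few of the solutions $u_f$ reach large values of $s$.
For $r>0$, we define a non-negative matrix $Q(r)$ by
\begin{equation}
f^\dagger\,Y^{1/2}Q(r)\,Y^{1/2}f=\int_{s>r}Du_f^\dagger\,C\,Du_f\ .
\end{equation}
Given $\lambda>0$, we put $v=e^{\lambda\min(s,r)}u_f$ and insert $w=e^{2\lambda\min(s,r)}\,\overline{u_f}$ in Eq.~\eqref{Z}, which becomes
\begin{equation}
f^\dagger Zf=\int Dv^\dagger\,{\cal C}\,Dv+\int_{s<r}{\cal C}_{00}\left[\lambda\,(\bar v\,v'-\bar v'\,v)-\lambda^2|v|^2\right] .
\end{equation}
Since $\bar vv'-\bar v'v$ is imaginary, the real part of this identity and Eq.~\eqref{pos} give
\begin{equation}
f^\dagger Yf\ge\tfrac{14}{15}\,\|Dv\|^2-\tfrac8{15}\,\lambda\,\|v\|_r\,\|Dv\|-\tfrac{16}{15}\,\lambda^2\,\|v\|_r^2\ ,
\label{agmon}
\end{equation}
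where $\|v\|_r^2=\int_{s<r}C_{00}|v|^2$.

On $0<s<r$ we expand $v$ in the modes $e_i\cos(\pi ls/r)$, with $l=0,1,\dots$
Let $\Lambda_1\le\Lambda_2\le\dots$ be their frequencies $(\omega_i^2+\pi^2l^2/r^2)^{1/2}$, and choose $\lambda=\Lambda_j/2$.
Requiring $v$ to be orthogonal to the first $j-1$ modes imposes $j-1$ linear conditions on $f$.
Under these conditions $2\lambda\|v\|_r\le\|Dv\|$, and Eq.~\eqref{agmon} yields
\begin{equation}
f^\dagger Yf\ge\tfrac25\,\|Dv\|^2\ge\tfrac25\,e^{r\Lambda_j}\int_{s>r}Du_f^\dagger\,C\,Du_f\ .
\end{equation}
By the min-max principle, the $j$-th largest eigenvalue of $Q(r)$ is then at most $\frac52e^{-r\Lambda_j}$.
Moreover, Eq.~\eqref{omega} and the Cauchy--Schwarz inequality give
$2\,(r^2\omega_i^2+\pi^2l^2)^{1/2}\ge\mu r+p_ir+\sqrt2\,\pi l$,
while Eq.~\eqref{V} gives $\sum_ie^{-p_ir}\le6V/r^3$.
Altogether,
\begin{equation}
\|Q(r)\|_2^2\le\frac{25}4\,\frac{e^{-\mu r}}{1-e^{-\sqrt2\pi}}\,\frac{6V}{r^3}\le\frac{38\,V}{r^3}\,e^{-\mu r}\ .
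\label{Q}
\end{equation}

We can now complete the proof.
Let $A$ be the map which sends $Y^{1/2}f$ to the square integrable function $\delta^{1/2}C^{1/2}Du_f$.
Eqs.~\eqref{CR} and~\eqref{X} state that $2S=A^T\Theta A$, where $\Theta$ is a multiplication operator of norm at most one.
H\"older's inequality for Schatten norms then gives $2\|S\|_2\le\|A\|_4^2=\|A^\dagger A\|_2$.
Since $\delta(0)=0$, we have $A^\dagger A=\int_0^\infty\delta'(r)\,Q(r)\,dr$, and Eq.~\eqref{Q} implies
\begin{eqnarray}
2\,\|S\|_2&\le&\frac{2n}{L}\left(\frac4L\right)^n\sqrt{38\,V}\int_0^\infty r^{\,n-5/2}\,e^{-\mu r/2}\,dr
\nonumber\\
&=&\frac{\sqrt{19}\;n\,\Gamma(n-3/2)}{L}\,\sqrt{\mu^3V}\left(\frac8{\mu L}\right)^n .
\end{eqnarray}
For $n\ge2$ the integral converges and $n\,\Gamma(n-3/2)\le\sqrt\pi\,n!$.
As $\sqrt{19\pi}<8$, we find $\|S\|_2\le\eta/T$.
Integrating Eq.~\eqref{Ndot} proves Eq.~\eqref{main}.

Let us apply the bound to mergers with no secondaries in the initial state.
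The vacuum Einstein equations are scale invariant, so that rescaling a given solution to total mass $M$ makes $L$, $T$ and $V^{1/3}$ proportional to $M$ and leaves $\alpha_0$ unchanged.
For every smooth merger, whatever its mass ratio and spins, we thus have
\begin{equation}
N={\cal O}\left((mM)^{3-2n}\right)\qquad\mbox{for every }n\ge2\ .
\end{equation}
More can be said if Eq.~\eqref{L} holds for all $j$ with the same $L$, as it does when the metric is analytic in these coordinates.
For $\mu L\ge16$ we take $n=\lfloor\mu L/8\rfloor$ and use $n!\le e\sqrt n\,(n/e)^n$ to obtain
\begin{equation}
\eta\le11\,\frac TL\,\sqrt{\mu^4LV}\;e^{-\mu L/8}\ .
\label{exp}
\end{equation}
An exponent linear in $\mu L$ is the best possible, since it occurs in exactly soluble cosmologies~\cite{BD}.
It is also enough to overcome the entropy of the secondary.
With $e^{4\pi m^2}$ internal states, the total yield is at most $\exp(4\pi m^2-\alpha_0mL/4)$, up to powers, for $m<\alpha_0L/(16\pi)$.

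The remnant of GW150914 has $M\simeq62\,M_\odot\simeq5.7\times10^{39}\,M_P$~\cite{GW150914}, and one expects $L$ to be of the order of $M$.
As an illustration, suppose only that $L=10^{-3}M\simeq90\,$m, with $\alpha_0=0.1$, $T=10^4M\simeq3\,$s and $V=(10^5M)^3$.\footnote{These values are assumed, not extracted from a simulation. Our proof does not use the Einstein equations. The deep interior of the black holes, which cannot influence the exterior, may therefore be replaced with a regular filling on which the lapse does not collapse.}
For $m=M_P$, the choice $n=4$ already gives $\eta<2\times10^{-65}$, or
\begin{equation}
N<10^{-129}
\end{equation}
per species.
With the other numbers fixed, $N\ge1$ would require $L\lesssim10^{-11}\,$m, sixteen orders of magnitude below the size of the remnant.
In the analytic case, Eq.~\eqref{exp} gives $N<\exp(-10^{35})$, and the suppression extends to secondaries as heavy as $10^{-4}\,M_\odot$.

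\section{Remnants and Hawking radiation}

After the ringdown, the remnant can still eject a secondary by the Hawking effect~\cite{Hawking}.
Without rotation the rate is of order $e^{-8\pi mM}$, which reflects the entropy lost by the remnant~\cite{PW}.
With rotation there are superradiant modes, whose emission increases the area and carries no Boltzmann factor.
Entropy alone therefore cannot decide whether a spinning remnant fragments.

We will show that the rate at which quanta escape from a Kerr black hole of dimensionless spin $a<1$ is $e^{-\gamma(a)\,mM}$, to leading exponential order for $mM\to\infty$, with
\begin{equation}
\gamma(a)=
\begin{cases}
\displaystyle 4\pi\left(1+\frac{\sqrt{1-a}-a}{\sqrt{1+a}}\right) & \mbox{for } a\le a_c\ ,\\[4mm]
\displaystyle 2\pi\,\frac{(2-z^3)^{3/2}\,\sqrt{2+z}}{1+z+z^2} & \mbox{for } a\ge a_c\ ,
\end{cases}
\label{gamma}
\end{equation}
where $z^3=1-\sqrt{1-a^2}$ and $a_c\simeq0.91$.
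We use the standard WKB transmission factor, as Zouros and Eardley did for superradiant bound states~\cite{ZE}, and we do not estimate its corrections.
The optimisation over all modes, which is the new step, will be exact.

We set $M=1$ and take $0<a<1$.
Let $\epsilon=\sqrt{1-a^2}$, $r_\pm=1\pm\epsilon$ and $\Delta=(r-r_+)(r-r_-)$.
The horizon has angular velocity $\Omega=a/(2r_+)$ and inverse temperature $\beta=4\pi r_+/\epsilon$.
Consider a mode of frequency $mE$, with $E\ge1$, and azimuthal number $mJ$.
The Klein--Gordon equation separates~\cite{Brill}, and its radial part is $\Delta\,\partial_r(\Delta\,\partial_r\psi)+m^2R\,\psi=0$, where
\begin{equation}
R=P^2-\Delta\,(r^2+K)\ ,\qquad P=Er^2-ax\ ,\qquad x=J-aE\ .
\end{equation}
The constant $K$ is an eigenvalue of
\begin{equation}
-\frac{\nabla^2_{S^2}}{m^2}+\frac{(J-aE\sin^2\theta)^2}{\sin^2\theta}+a^2\cos^2\theta\ .
\end{equation}
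For $x>0$ the potential in this operator has its minimum $x^2$ on the equator.
Hence $K\ge x^2$, and the lowest eigenvalue tends to $x^2$ for large $m$.

By Descartes' rule of signs, $R$ has at most three positive roots.
It is non-negative at $r_+$ and at infinity, so there is at most one barrier $r_1<r<r_2$ outside the horizon on which $R<0$.
The number of quanta emitted in the mode is ${\cal T}/(e^{\beta m(E-\Omega J)}-1)$, where the absorption factor ${\cal T}$ changes sign together with the denominator~\cite{Hawking}.
To leading exponential order $|{\cal T}|=e^{-mW}$, and the mode contributes $e^{-mI}$, with
\begin{equation}
I=W+\frac{2\pi}{\epsilon}\,\max(P_+,0)\ ,\qquad
W=2\int_{r_1}^{r_2}\frac{\sqrt{-R}}{\Delta}\,dr\ .
\label{I}
\end{equation}
Here $P_\pm=P(r_\pm)$, we have used $\beta\,(E-\Omega J)=2\pi P_+/\epsilon$, and $W=0$ if there is no barrier.
The density of modes is polynomial in $m$, so that $\gamma$ is the minimum of $I$.

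We first minimise at fixed $E>1$, the case $E=1$ following by continuity.
For $x\ge0$ and $K=x^2$,
\begin{equation}
R=r\left[(E^2-1)\,r^3+2r^2-(x^2+2aEx+a^2)\,r+2x^2\right] .
\label{R}
\end{equation}
There is no barrier at $x=0$.
As long as $P_+\ge0$, we have $\partial_xR=-2\,(x\Delta+aP)<0$ outside the horizon.
For $P_+\le0$ there is always a barrier, next to the zero of $P$.
A barrier therefore exists precisely when $x$ exceeds a threshold $x_c(E)>0$, at which $P_+>0$.
At the threshold $R$ has a double root, which is the prograde unstable circular orbit of energy $E$.
For $x\le x_c$, including negative $x$, the second term of $I$ is by itself at least as large as at the threshold.
For $x>x_c$ it suffices to consider $K=x^2$, because $W$ increases with $K$.

In this last range, Eq.~\eqref{R} has roots $r_0<0<r_1<r_2$ besides $r=0$, and it is positive on $(0,r_1)$.
In particular $P_-^2=R(r_-)>0$.
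Since $P_-$ is negative for large $x$, it is negative for all $x>x_c$.
For $P_+\neq0$ we have
\begin{equation}
\frac{\partial W}{\partial x}=2\int_{r_1}^{r_2}\frac{x\Delta+aP}{\Delta\,\sqrt{-R}}\,dr\ .
\end{equation}
We continue $\sqrt R$ from $(0,r_1)$ to the complex plane cut along $[r_0,0]$ and $[r_1,r_2]$.
On the upper edges of these cuts it equals $i\sqrt{-R}$ and $-i\sqrt{-R}$, respectively.
The function $(x\Delta+aP)/(\Delta\sqrt R)$ falls off like $r^{-2}$ and has residues $\pm a\sgn(P_\pm)/(2\epsilon)$ at $r_\pm$.
Using $x\Delta+aP=r\,(Jr-2x)$, Cauchy's theorem gives
\begin{equation}
\frac{\partial W}{\partial x}=\frac{\pi a}{\epsilon}\left(1+\sgn P_+\right)+2\int_{r_0}^{0}\frac{r\,(Jr-2x)}{\Delta\,\sqrt{-R}}\,dr\ .
\end{equation}
The first term cancels the derivative of the thermal term in Eq.~\eqref{I}.
The second is positive, because $J>x>0$ and $r<0$.
Hence $\partial I/\partial x>0$: tunnelling always costs more than the extra angular momentum saves in the Boltzmann factor.
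The minimum at fixed $E$ is attained on the circular orbit.

Prograde circular orbits of radius $r$ satisfy~\cite{BPT}
\begin{equation}
\frac{dE}{dJ}=\Omega_o=\frac1{r^{3/2}+a}\ ,\qquad
E-\Omega_oJ=\Omega_o\sqrt{r^3-3r^2+2a\,r^{3/2}}\ .
\label{circ}
\end{equation}
As $E$ grows from $1$ to infinity, $r$ decreases from $r_{mb}=(1+y)^2$, where $y=\sqrt{1-a}$, to the radius of the photon orbit.
Along this family $I=\beta\,(E-\Omega J)$, and $dI/dE=\beta\,(1-\Omega/\Omega_o)$ increases with $E$.
This derivative vanishes at the corotation radius, $r_c^{3/2}=r_+^2/a$.
The condition $r_c\ge r_{mb}$ is equivalent to
\begin{equation}
2\sqrt{2-y^2}+2y^2+2y^3+y^4\ge3\ .
\end{equation}
The left-hand side increases with $y$, so the condition holds for $a\le a_c\simeq0.91$.
In that case the minimum is at $E=1$ and $J=2\,(1+y)$, which gives the first line of Eq.~\eqref{gamma}.
For $a>a_c$ the minimum is at $r_c$.
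Using $a^2=r_+r_-$ and $r_-=z^3$, we find
\begin{equation}
r_c^3-3r_c^2+2a\,r_c^{3/2}=\frac{r_+^3}{a^2}\,(1-z)^2\,(2+z)\ ,
\end{equation}
which is positive, so that $r_c$ does lie outside the photon orbit.
Inserting this in Eq.~\eqref{circ}, with $\beta\,\Omega=2\pi a/\epsilon$ and $\epsilon=1-z^3$, gives the second line.

Both lines of Eq.~\eqref{gamma} decrease with the spin, and therefore
\begin{equation}
\frac{2\pi}{\sqrt3}<\gamma(a)\le8\pi\ ,
\end{equation}
with the lower bound approached for $a\to1$.\footnote{As a check, the first line continued to $a=1$ equals $2\pi(2-\sqrt2)\simeq3.7$. This is the known exponent for the growth of superradiant bound states of an extremal black hole~\cite{AD}.}
The near-extremal fragmentation left open in Ref.~\cite{pants} is thus exponentially slow for light fragments.
It is interesting that the dominant process does violate the area law, as contemplated in Ref.~\cite{CC}.
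By the first law, it lowers the area of the remnant by $4\gamma\,mM$.
The superradiant processes, which respect the area law, are all less probable.
For GW150914, $a\simeq0.67$ gives $\gamma\simeq11.6$ and a rate of order $\exp(-6.6\times10^{40}\,m/M_P)$.
The factor $e^{4\pi m^2}$ is negligible in comparison for $m\ll M$.

\section{Conclusions and outlook}

We have replaced the possibility raised in Ref.~\cite{CC} with an upper bound for the dynamical stage of a merger and with the emission exponent for the stationary stage.
The resulting prediction is that no flash from a spontaneously created Planckian black hole should accompany a gravitational wave event.
For the parameters considered above, $10^{20}$ mergers like GW150914 would together produce one such object, of a given species, with a probability below $10^{-109}$.
When Eq.~\eqref{exp} applies, the spontaneous creation of the asteroid-mass morsels of Ref.~\cite{morsels} is excluded as well, even after summing over their internal states.

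These conclusions have definite limits.
We have described the secondary as a free spinless particle, which is an assumption for a Planckian object and does not apply when $m$ is comparable to $M$.
We have not proved that the classical evolution of a binary keeps $L$ macroscopic, nor have we considered secondaries formed by the collapse of surrounding matter or radiation.
However, for $n=2$ the condition~\eqref{L} involves only three time derivatives of the metric, and it could be checked in numerical relativity.
If an evaporating secondary were ever seen after a vacuum merger, it would indicate either that the geometry develops structure far below the scale of the horizon, or that small black holes are produced by interactions which this semiclassical description omits.

\end{document}
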